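# Transport through long 1D disordered samples in a finite energy window: beyond the Gaussian law

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed energy, the logarithm of the transmission coefficient $T_L$ of a long 1D Anderson chain is asymptotically Gaussian. We prove the limit laws that replace this one when $T_L$ is averaged over an energy window, as it is at finite bias or temperature. The disorder may have any strength. The Gaussian law survives for windows much narrower than $1/L$, and turns into an exponential law for widths between $L^{-1}$ and $L^{-1/2}$. For a fixed window the answer depends on the minimum of the Lyapunov exponent. If the minimum lies at an edge of the window and has nonzero slope, the limit is the sum of independent Gaussian and Rayleigh variables. If the minimum is quadratic, a Gaussian term of order $L^{1/2}$ is followed by an independent term of order $L^{1/3}$. The latter is given by a Brownian motion with parabolic drift, minimized over a Poisson process of resonances.

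## I. Introduction

The log-normal distribution of the transmission coefficient is the basic statistical law of localized transport in one dimension. Dossetti-Romero, Izrailev and Krokhin [1] obtained it for weak disorder from a classical Hamiltonian map. They also traced the finite-length deviations from it to correlations between trajectories. At a fixed energy the subject is now well understood. Le Page's theorem gives the Gaussian limit of $\ln T_L$ for any disorder [2], its variance has been computed rigorously for weak disorder [3], and the weak-disorder theory for arbitrary length is reviewed in Ref. [4].

Much less is known about the quantity that determines the coherent current at finite bias or temperature,

$$\overline T_L=\int_I w(E)\,T_L(E)\,dE. \tag{1}$$

Here $I$ is an energy window and $w$ is a positive weight. This integral is dominated by narrow resonances, which a fixed energy almost always misses. The picture is due to Lifshitz and Kirpichenkov and to Azbel [5]. It suggests that states near the middle of the sample carry the current, so that the decay rate is halved. The statistics of $\overline T_L$ have been studied numerically and with resonant-tunneling and convolution models [6,7]. On the rigorous side, Bruneau, Jakšić, Last and Pillet related the vanishing of $\overline T_L$ to the absence of absolutely continuous spectrum, and raised the question of its rate [8]. To our knowledge, no limit distribution of $\ln\overline T_L$ has been derived for the Anderson model.

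A natural tool is the Poisson statistics of levels and localization centers [9,10], which Klopp extended to the resonances of open samples [11]. A mesoscopic central limit theorem for the number of levels is also known [12]. We borrow from these works the division of a sample into independent boxes. Two new difficulties arise for Eq. (1). The optimal position of a resonance is itself random, and depends on the energy and on the whole potential. In addition, the weights of different resonances are strongly correlated.

In this paper we resolve both difficulties and extend the fixed-energy law to windows of finite width. Let $\gamma(E)=l_\infty^{-1}$ be the Lyapunov exponent and $\rho(E)$ the density of states. Suppose that $\gamma$ has its minimum over a fixed window at $E_0$. Our main results can be summarized as

$$-\ln\overline T_L\approx\gamma L+\sqrt L\,\Big(\sigma\mathcal N+\sqrt{\gamma|\gamma'|/\rho}\;\mathcal R\Big)\qquad(\gamma'\ne0),$$

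$$-\ln\overline T_L\approx-\tfrac12\ln T_L(E_0)+L^{1/3}M\qquad(\gamma'=0,\ \gamma''>0).$$

Here $\mathcal N$ is Gaussian, $\mathcal R$ is Rayleigh, and the law of $M$ is found explicitly. The precise statements are Results 2 and 3 of Section IV. Shrinking windows, which connect these laws to that of Ref. [1], are treated in Section III.

## II. The resonance approach

### A. The model

We study the equation

$$\psi_{n+1}+\psi_{n-1}=(E+\epsilon_n)\psi_n,\qquad E=2\cos\mu, \tag{2}$$

with $\epsilon_n=0$ outside the sample $1\le n\le L$. Inside the sample the $\epsilon_n$ are independent. Their common density has bounded variation, is supported on $[-W/2,W/2]$, and is bounded below there by a positive constant. This includes the uniform distribution of Ref. [1]. The value $W>0$ is arbitrary and fixed.

For a segment $\Lambda$ of $|\Lambda|$ sites, let $H_\Lambda$ be the Hamiltonian with zero boundary conditions. Denote its levels by $E_k$, its normalized eigenfunctions by $\psi_k$, and the number of its levels in a set $J$ by $N_\Lambda(J)$. The *center* of an eigenfunction is the first site where its modulus is largest. We put

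$$P_\Lambda(E)=\det(E-H_\Lambda),\qquad S_\Lambda(E)=\ln|P_\Lambda(E)|,\qquad S_\emptyset=0,$$

and write $H_L,P_L,S_L$ for $\Lambda=[1,L]$. Note that $P_n(E)$ is the coordinate $\psi_{n+1}$ of the trajectory with $\psi_0=0$, $\psi_1=1$. Brackets $\langle\dots\rangle$ denote averages, and $C,c$ are positive constants.

We use four known facts.

(a) *Spectral averaging and the Wegner and Minami estimates* [9,13]. If the set $J$ does not depend on $\epsilon_x$, the average of $\sum_{E_k\in J}\psi_k(x)^2$ over $\epsilon_x$ is at most $C|J|$. For an interval $J$,

$$\langle N_\Lambda(J)\rangle\le C|\Lambda||J|,\qquad \langle N_\Lambda(J)(N_\Lambda(J)-1)\rangle\le C|\Lambda|^2|J|^2. \tag{3}$$

(b) *Localization* [13,14]. Uniformly in $\Lambda$,

$$\Big\langle\sum_k|\psi_k(x)\psi_k(y)|\Big\rangle\le Ce^{-c|x-y|}. \tag{4}$$

(c) *Regularity.* The density of states $\rho$ is smooth [15] and is positive on $[-2,2]$ [16]. The Lyapunov exponent is positive and obeys the Thouless formula $\gamma(E)=\int\ln|E-x|\,\rho(x)\,dx$ [2]. It is therefore smooth as well.

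(d) *The Gaussian law* [2]. For fixed $|E|<2$ there is $\sigma(E)>0$ such that

$$\frac{-\frac12\ln T_L(E)-\gamma(E)L}{\sqrt L}\Rightarrow\sigma(E)\,\mathcal N. \tag{5}$$

Here $\Rightarrow$ is convergence in distribution and $\mathcal N$ is standard normal. This is Le Page's theorem, since $-\frac12\ln T_L$ differs by $O(1)$ from the logarithm of the norm of the transfer matrix.

Fix a reference energy $E_0\in(-2,2)$. The symbols $\gamma,\gamma',\gamma'',\rho,\sigma$ without argument refer to $E_0$. We put $\ell=\lceil\ln^2L\rceil$, and let $\hat E$ be the point of the grid $E_0+L^{-10}\mathbb Z$ nearest to $E$. Three further conventions are used.

- An event is *likely* if its probability tends to one as $L\to\infty$.
- $X\prec Y$ means that ${\rm Prob}(|X|>L^\alpha Y)\le L^{-A}$ for all $\alpha,A>0$ and large $L$, uniformly over segments in $[1,L]$ and energies in $[-3,3]$. By the union bound, such estimates hold simultaneously for all segments and grid energies. They may thus be applied to randomly chosen ones.
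- $X\simeq Y$ means that for each $\alpha>0$ it is likely that $|X-Y|\le L^\alpha$ for all values of the indices.

### B. Fluctuations of the determinant

For two energies at distance $\delta=|E-E'|$, put $\phi(x)=\ln|E-x|-\ln|E'-x|$. By scaling, $\int|\phi|^qdx=C_q\delta$ for $q>1$. Moreover $C_2=\pi^2$, because $\pm\phi/\pi$ is the Hilbert transform of the indicator of the interval between $E$ and $E'$. Hölder's inequality and Eq. (3) give

$$\langle|S_\Lambda(E)|^q\rangle\le C|\Lambda|^q,\qquad \langle|S_\Lambda(E)-S_\Lambda(E')|^q\rangle\le\Big\langle\Big(\sum_k|\phi(E_k)|\Big)^q\Big\rangle\le C|\Lambda|^q\delta. \tag{6}$$

Let $\Lambda$ end at $x$ and let $\Lambda'$ begin at $x+1$. Write $G_\Lambda=(E-H_\Lambda)^{-1}$, $g=G_\Lambda(x,x)$ and $g'=G_{\Lambda'}(x+1,x+1)$. The Schur complement formula gives

$$\xi\equiv S_{\Lambda\cup\Lambda'}-S_\Lambda-S_{\Lambda'}=\ln|1-gg'|,\qquad \frac1{1-gg'}=1+G_{\Lambda\cup\Lambda'}(x,x+1). \tag{7}$$

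Let $\xi^\circ$ be the same quantity with each segment shortened to at most $\ell$ sites next to the cut. We show that $\xi^\circ$ may replace $\xi$. Put $\kappa=e^{c\ell/10}$, with $c$ from Eq. (4). Outside an event of probability $CL/\kappa$, all the resolvents involved have norm at most $\kappa$, and the sums in Eq. (4) at distance $\ell$ are at most $\kappa^{-9}$. By the resolvent identity, the shortening then changes $g$ and $g'$ by at most $\kappa^{-7}$. Eq. (7) gives $|\xi-\xi^\circ|\le C\kappa^{-5}$. On the exceptional event we use Eq. (6) and the Cauchy–Schwarz inequality. Hence $\xi-\xi^\circ$ is smaller than any power of $1/L$, both in the sense of $\prec$ and in the mean.

Eq. (6) applies to $\xi^\circ$ with $|\Lambda|\le2\ell$. In particular, $|\langle S_{2n}\rangle-2\langle S_n\rangle|\le C\ln^2(2n)$. Also $\langle S_n(E)\rangle/n\to\gamma(E)$ by the Thouless formula, the logarithmic singularity being controlled by Eq. (3). Summing over successive doublings, we obtain

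$$\xi\prec1,\qquad\langle S_\Lambda(E)\rangle=\gamma(E)|\Lambda|+O(\ell). \tag{8}$$

Now cut $\Lambda$ into $n$ consecutive pieces $\Lambda_i$. Attaching them one by one expresses $\Xi=S_\Lambda-\sum_iS_{\Lambda_i}$ as a sum of $n-1$ terms of the form (7). The $\xi_i^\circ$ with $i$ in a given residue class modulo $2\ell+1$ are independent. To each class we apply Rosenthal's inequality for independent centered variables,

$$\Big\langle\Big|\sum X_i\Big|^q\Big\rangle\le C\Big(\sum\langle X_i^2\rangle\Big)^{q/2}+C\sum\langle|X_i|^q\rangle,$$

with $q$ arbitrarily large. Denoting subtraction of the mean by a tilde, we find from Eq. (6) that

$$\tilde\Xi(E)\prec\sqrt n,\qquad\tilde\Xi(E)-\tilde\Xi(E')\prec1+\sqrt{n\delta}. \tag{9}$$

Take single sites as the pieces and treat the independent terms $S_{\Lambda_i}$ in the same way. Together with Eq. (8), this gives

$$\begin{aligned}&S_\Lambda(E)-\gamma(E)|\Lambda|\prec\sqrt{|\Lambda|},\\ &S_\Lambda(E)-S_\Lambda(E')-[\gamma(E)-\gamma(E')]\,|\Lambda|\prec1+\sqrt{|\Lambda|\delta}.\end{aligned} \tag{10}$$

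We also need the mean number of levels in short intervals $J\subset[-3,3]$:

$$\langle N_\Lambda(J)\rangle=|\Lambda|\int_J\rho(x)\,dx+O(\ell|J|),\qquad|J|\ge L^{-10}. \tag{11}$$

To prove this, compare $\langle{\rm Im}\,G_\Lambda(x,x)\rangle$ with its value for the infinite chain at the energy $E+i\eta$, where $\eta=L^{-20}$. If $x$ is farther than $\ell$ from the ends of $\Lambda$, the difference is at most $C\eta^{-2}e^{-c\ell}$, by the resolvent identity and Eq. (4). For the other $O(\ell)$ sites both values are bounded, by (a). Now integrate over $J$. By Eq. (3), removing the smoothing $\eta$ costs $O(L\eta|\ln\eta|)$, which is much less than $|J|$.

### C. The weight of a resonance

Let $\mathbf g(E)$ be the $2\times2$ matrix of $(E-H_L)^{-1}$ on the sites $1$ and $L$. Its off-diagonal element is $1/P_L(E)$. Matching Eq. (2) to plane waves gives

$$(\psi_1,\psi_L)^T=(1-e^{2i\mu})(1-e^{i\mu}\mathbf g)^{-1}\mathbf g\,(1,0)^T,$$

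so that $T_L=4\sin^2\!\mu\;P_L^{-2}\,|\det(1-e^{i\mu}\mathbf g)|^{-2}$. For real $x$, the ratio $|1-e^{i\mu}x|^2/(1+x^2)$ lies between $\frac12\sin^2\mu$ and $2$. Applying this to the two eigenvalues of $\mathbf g$, we get

$$\tau\sin^2\mu\le T_L\le\frac{16\,\tau}{\sin^2\mu},\qquad\tau=\frac1{P_L^2\,\det(1+\mathbf g^2)}. \tag{12}$$

Let $E_j$ and $x_j$ be the levels and centers of $H_L$. By Eq. (3), it is likely that the $E_j$ are at least $L^{-3}$ away from each other, from $E_0$, from $\pm2$, and from the ends of $I$.

It is also likely that each $E_j$ is at least $L^{-5}$ away from the spectra of the segments $[1,x_j-1]$ and $[x_j+1,L]$. Indeed, for a given site $x$ the $L^{-5}$-neighborhood of these two spectra does not depend on $\epsilon_x$ and has length at most $2L^{-4}$. An eigenfunction centered at $x$ has $\psi_j(x)^2\ge1/L$. By (a), a violation at $x$ has probability $O(L^{-3})$, and we sum over $x$.

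We work on these events from now on. Note that $S_\Lambda(E)=S_\Lambda(\hat E)+o(1)$ whenever $E$ is at least $L^{-5}$ away from the spectrum of $H_\Lambda$.

Put $U_j=[E_j-L^{-5},E_j+L^{-5}]$. Outside these intervals $\|\mathbf g\|\le L^5$, and therefore

$$\ln T_L(E)=-2S_L(\hat E)+O\big(\ln L+\big|\ln|\sin\mu|\big|\big). \tag{13}$$

By Eq. (10), this background contributes at most $\exp[-2L\min_I\gamma(E)+o(L)]$ to $\int_IT_L\,dE$. The bound remains true if $I$ reaches a band edge, by Eq. (12), because $T_L\le1$ and $\sin^2\mu$ vanishes only linearly in $E$.

On $U_j\subset I$, put $a_j=\psi_j(1)$, $a_j'=\psi_j(L)$ and $\Gamma_j=a_j^2+a_j'^2\le1$. The eigenvalues of $\mathbf g$ are within $2L^3$ of $\Gamma_j/(E-E_j)$ and of $0$. The separation of levels also gives $1/P_L(E)=[1+O(1/L)]\,a_ja_j'/(E-E_j)$. Hence Eq. (12) takes the Breit–Wigner form,

$$T_L(E)=L^{O(1)}\,\frac{a_j^2a_j'^2}{(E-E_j)^2+\Gamma_j^2},\qquad\int_{U_j}T_L\,dE=L^{O(1)}\min(a_j^2,a_j'^2). \tag{14}$$

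The boundary amplitudes are given by two trajectories that start from opposite ends and meet at the center:

$$\psi_j(x_j)=a_jP_{[1,x_j-1]}(E_j)=a_j'P_{[x_j+1,L]}(E_j).$$

Define the asymmetry $Y_j=S_{[1,x_j-1]}(\hat E_j)-S_{[x_j+1,L]}(\hat E_j)$. By Eq. (8), the sum of the same two terms is $\simeq S_L(\hat E_j)$. Since $1/L\le\psi_j(x_j)^2\le1$, we arrive at

$$-\ln\int_{U_j}T_L\,dE\simeq Q_j\equiv S_L(\hat E_j)+|Y_j|,\qquad-\ln\max_{U_j}T_L\simeq2|Y_j|. \tag{15}$$

There are at most $L$ resonances, so the smallest $Q_j$ determines the logarithm of their total weight.

### D. Poisson statistics of resonances

Choose a scale $s$ with $L^{1/3}\le s\le L$, and define

$$u_j=s(E_j-E_0),\qquad h_j=\frac{|Y_j|}s,\qquad X_L(u)=\frac{S_L(\hat E)-S_L(E_0)}s\ \text{ at }E=E_0+\frac us. \tag{16}$$

Then $Q_j=S_L(E_0)+s[X_L(u_j)+h_j]$.

We claim that for $s/L\to0$ the points $(u_j,h_j)$ converge to a Poisson process $\Pi$ on $\mathbb R\times[0,\infty)$ with constant intensity $\rho/\gamma$. For $s=L$ the same holds with $h$ restricted to $[0,\gamma]$. The process is asymptotically independent of $X_L$, and for $s\le\sqrt L$ it is asymptotically independent of the pair formed by $X_L$ and $(S_L(E_0)-\gamma L)/\sqrt L$.

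To prove this, fix $K$ and let $J=[E_0-K/s,E_0+K/s]$. Divide the sample into two outer parts $\Lambda_\mp$ of equal length, possibly empty, and a central part $\Lambda_0$ of length

$$m=\min\{L,\;L^{1/20}\max(s,\sqrt L)\}$$

up to rounding. Note that $m/s=O(L^{13/60})$. Cut $\Lambda_0$ into boxes with lengths between $L^{1/4}$ and $2L^{1/4}$, and let $y_i$ be their midpoints.

*The outer parts determine $X_L$.* By Eqs. (8) and (10), replacing $S_L$ by $S_{\Lambda_-}+S_{\Lambda_+}$ changes $X_L$ on $|u|\le K$ by an amount $\prec(1+m/s)/s$, which is negligible. For $s\le\sqrt L$, the central contribution to $S_L(E_0)-\gamma L$ is $\prec\sqrt m$, which is negligible on the scale $\sqrt L$. It therefore suffices to prove Poisson convergence conditionally on the outer potential.

*Only central levels matter.* If $E_j\in J$ and $x_j\notin\Lambda_0$, Eq. (10) gives $|Y_j|\ge\gamma m/2\gg s$. If $x_j$ lies in box $i$, Eqs. (8) and (10) give

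$$Y_j-D(\hat E_j)-\gamma\,(2y_i-L)\prec\sqrt m+m/s+L^{1/4},\qquad D=S_{\Lambda_-}-S_{\Lambda_+}. \tag{17}$$

The right side is $O(sL^{-1/20})$.

*Central levels are levels of the boxes.* By Eq. (4), all eigenfunctions of all segments are $\prec L^{-A}$, for every $A$, at distances of $\ell$ or more from their centers. Suppose that an eigenfunction of $H_L$ or of a box has its energy in $J$ and its center within $2\ell$ of an end of a box. Restricting it to the sites within $4\ell$ of that end shows that this short segment has a level within $L^{-10}$ of $J$. By Eq. (3), the total probability of this is $O(\ell m/(sL^{1/4}))$, which tends to zero.

Otherwise, restriction to a box and extension by zero turn the eigenfunctions in question into approximate eigenfunctions, with errors below any power of $1/L$. It is likely that the levels of $H_L$, and those of each box, are at least $L^{-3}$ from each other and from the ends of $J$. Hence the levels of $H_L$ in $J$ that are centered in box $i$ correspond one-to-one to the levels of that box in $J$. Corresponding energies differ by less than one grid step, which changes $D$ by $\prec1$.

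*The box levels are Poissonian.* By Eq. (10), it is likely that $|D|\le L^{0.51}$ on the grid points of $J$. It is also likely that $D$ varies there by at most $sL^{0.01}$, because the mean values cancel and $\sqrt{L/s}\le s$. Fix an outer potential with these properties. The boxes remain independent, and a level $E$ of box $i$ produces the point

$$\big(s(E-E_0),\ |D(\hat E)+\gamma(2y_i-L)|/s\big).$$

For each grid cell, the boxes that give a second coordinate below $h$ have total length $hs/\gamma+O(L^{1/4})$. For $s=L$ we assume $h\le\gamma$ here, and larger $h$ add nothing. By Eq. (11), the mean number of points in $[u,u']\times[0,h]$ tends to $(\rho/\gamma)h(u'-u)$.

At most $CsL^{0.01-1/4}$ boxes can contribute to this rectangle. By Eq. (3), the sum of $\langle N(J)(N(J)-1)\rangle$ over them is $O(L^{0.26}/s)$, which tends to zero. The Poisson limit theorem for independent rare events now proves the claim.

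We can now state the formula used in the rest of the paper. Assume the following:

- $s/L\to0$, the weight is $w=L^{O(1)}$ on $I$, and $\min_I\gamma(E)\to\gamma$;
- the rescaled window $s(I-E_0)$ tends to an interval $\mathcal J$ of positive length;
- $X_L$ converges in distribution, uniformly on bounded sets, to a continuous process $X$;
- if $\mathcal J$ is unbounded, the infimum of $X_L$ over the part $|u|>K$ of the window tends to $+\infty$ in probability, as $L\to\infty$ and then $K\to\infty$.

Then $\min_jQ_j=\gamma L+o(L)$, so the background is negligible and $-\ln\overline T_L\simeq\min_jQ_j$. Up to an arbitrarily small probability, the minimum is attained in a bounded rectangle of the $(u,h)$ plane. There it is an almost surely continuous functional of $(X,\Pi)$. Consequently

$$\frac{-\ln\overline T_L-S_L(E_0)}s\Rightarrow M_X\equiv\min_{(u,h)\in\Pi,\;u\in\mathcal J}[X(u)+h], \tag{18}$$

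with $\Pi$ independent of $X$. The probability that the region $X(u)+h\le t$ contains no point is

$${\rm Prob}(M_X>t)=\Big\langle\exp\Big[-\frac\rho\gamma\int_{\mathcal J}\big(t-X(u)\big)_+\,du\Big]\Big\rangle, \tag{19}$$

where $x_+=\max(x,0)$. Finally, $S_L(E_0)\simeq-\frac12\ln T_L(E_0)$ by Eq. (13). Thus $S_L(E_0)$ obeys the Gaussian law (5).

## III. Narrow windows

Let $I=[E_0,E_0+\Delta]$ and $w=1/\Delta$, where $\Delta$ decreases with $L$. No assumption on the shape of $\gamma(E)$ is needed in this section. There are four cases.

If $L\Delta\to0$, Eq. (3) makes it likely that $I$ meets no $U_j$. Eqs. (13) and (10) then give $\ln\overline T_L\simeq-2S_L(E_0)$.

If $L\Delta\to v\in(0,\infty)$, take $s=L$. The background contributes $\exp[-2\gamma L+o(L)]$, while $Q_j=\gamma L+Lh_j+o(L)$. The values $h_j/\gamma$ in the window converge to a Poisson process of intensity $\rho v$ on $[0,1]$. The smallest of them determines $\overline T_L$, and the background does so if there are none.

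If $L^{-1}\ll\Delta\ll L^{-1/2}$, take $s=1/\Delta$. Since $L/s^2\to0$, Eq. (10) gives $X=0$ on $\mathcal J=[0,1]$. Eq. (19) becomes $e^{-\rho t/\gamma}$. The fluctuations of $S_L(E_0)$ are negligible, because $\sqrt L\ll s$.

If $\sqrt L\,\Delta\to v\in(0,\infty)$, take $s=\sqrt L$. Now Eq. (10) gives $X(u)=\gamma'u$ on $\mathcal J=[0,v]$, and the Gaussian term contributes on the same scale.

We have proved the following.

**Result 1.** *Let $\mathcal E$ be an exponential variable of mean one. Then*

$$\frac{-\ln\overline T_L-2\gamma L}{\sqrt L}\Rightarrow2\sigma\mathcal N\qquad\text{if }L\Delta\to0, \tag{20}$$

$$\frac{-\ln\overline T_L}{\gamma L}\Rightarrow\min\Big(2,\;1+\frac{\mathcal E}{\rho v}\Big)\qquad\text{if }L\Delta\to v, \tag{21}$$

$$\frac{\rho\Delta}\gamma\,\big(-\ln\overline T_L-\gamma L\big)\Rightarrow\mathcal E\qquad\text{if }L^{-1}\ll\Delta\ll L^{-1/2}, \tag{22}$$

$$\frac{-\ln\overline T_L-\gamma L}{\sqrt L}\Rightarrow\sigma\mathcal N+M_v\qquad\text{if }\sqrt L\,\Delta\to v. \tag{23}$$

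*Here $M_v$ is independent of $\mathcal N$, and ${\rm Prob}(M_v>t)=\exp[-(\rho/\gamma)\int_0^v(t-\gamma'u)_+du]$.*

Eq. (20) is the Gaussian law of Refs. [1,2]. Eq. (21) shows that the condition $L\Delta\to0$ for it is sharp. Once the window is as wide as the mean level spacing, $\ln\overline T_L$ fluctuates on the scale $L$ and is no longer self-averaging.

## IV. Fixed windows

Now let $I\subset[-2,2]$ be a fixed closed interval of positive length, and let $w$ be bounded above and below by positive constants. This covers a finite bias, and also a finite temperature, for which $I=[-2,2]$. We assume that the minimum of $\gamma(E)$ over $I$ is attained at a single point $E_0$, with $|E_0|<2$.

### A. Minimum at an edge

Suppose that $\gamma'\ne0$, so that $E_0$ is an end of $I$. Take $s=\sqrt L$. By Eq. (10), $X(u)=|\gamma'u|$ on a half-line $\mathcal J$.

Throughout $I$ we have $\gamma(E)-\gamma\ge c|E-E_0|$. By Eq. (10), it is then likely that $X_L(u)\ge c|u|/2$ for all $|u|\ge1$ in the window. Hence Eq. (18) applies. The integral in Eq. (19) equals $t^2/(2|\gamma'|)$ for $t>0$, and we obtain the first of our main results.

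**Result 2.** *If $\gamma'\neq0$, then*

$$\frac{-\ln\overline T_L-\gamma L}{\sqrt L}\Rightarrow\sigma\mathcal N+\sqrt{\frac{\gamma|\gamma'|}\rho}\;\mathcal R, \tag{24}$$

*where $\mathcal R$ is independent of $\mathcal N$ and ${\rm Prob}(\mathcal R>t)=e^{-t^2/2}$ for $t\ge0$.*

The third cumulant of this limit is $(\pi-3)\sqrt{\pi/2}\,(\gamma|\gamma'|/\rho)^{3/2}>0$. Unlike the deviations from the Gaussian law found in Ref. [1], this one persists as $L\to\infty$.

### B. Quadratic minimum

Suppose now that $\gamma'=0$ and $\gamma''>0$. A shift of the energy by $\delta$ changes the mean of $S_L$ by about $L\delta^2$ and its random part by about $\sqrt{L\delta}$. The smallest asymmetry available in this range is about $1/\delta$. All three quantities are comparable at $\delta=L^{-1/3}$, so we take $s=L^{1/3}$.

By Eq. (8), $\langle X_L(u)\rangle\to\gamma''u^2/2$ uniformly on bounded sets, and $\langle X_L(u)\rangle\ge cu^2-o(1)$ on the whole window. It remains to find the limit of $\tilde X_L$.

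Cut the whole sample into blocks with lengths between $b$ and $2b$, where $b=L^{1/100}$. Define $Z(u)$ as $\tilde X_L(u)$ with $S_L$ replaced by the sum of the independent block terms $S_{\Lambda_i}$. Eq. (9) gives

$$\tilde X_L(u)-Z(u)\prec b^{-1/4}\qquad\text{for }|u|\le\sqrt b.$$

For two energies in this range we have $\delta\le L^{-0.32}$. One block contributes $F=\sum_k\phi(E_k)$ to the increment. We show that

$$\Big|\langle F^q\rangle-\Big\langle\sum_k\phi(E_k)^q\Big\rangle\Big|\le Cb^6\delta^{5/4}|\ln\delta|=o(b\delta),\qquad q=2,4. \tag{25}$$

Indeed, $|\phi|\le\delta^{1/4}$ outside an interval $J$ of length $3\delta^{3/4}$. Every term of $F^q-\sum_k\phi(E_k)^q$ involves at least two distinct levels.

The terms containing a level outside $J$ add up to at most $2qb\,\delta^{1/4}(\sum_k|\phi(E_k)|)^{q-1}$. The mean of this is $O(b^q\delta^{5/4}|\ln\delta|)$, by Eqs. (3) and (6) and the bound $\int|\phi|\,dx\le C\delta|\ln\delta|$ over the spectrum.

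The remaining terms vanish unless $N(J)\ge2$, which has probability $O(b^2\delta^{3/2})$. Hölder's inequality with exponents $6/5$ and $6$ bounds their mean by $Cb^{q+2}\delta^{5/4}$. This proves Eq. (25).

Since $\langle F\rangle=O(b\delta|\ln\delta|)$, both $\langle\tilde F^2\rangle$ and $\langle\tilde F^4\rangle$ are $O(b\delta)$. Consider the mean density of levels per site of a block as a function of $s(x-E_0)$. It is bounded by Eq. (3), and it converges weakly to $\rho$ by Eq. (11). For fixed $u\ne u'$ it follows that

$$\langle\tilde F^2\rangle=[1+o(1)]\,|\Lambda_i|\,\rho\int\phi^2dx=[1+o(1)]\,\pi^2\rho\,|\Lambda_i|\,\delta.$$

Summing over the blocks and using $L=s^3$, we get

$$\langle[Z(u)-Z(u')]^2\rangle\to\pi^2\rho\,|u-u'|,\qquad\langle[Z(u)-Z(u')]^4\rangle\le C|u-u'|^2. \tag{26}$$

The second bound is uniform for $|u|,|u'|\le\sqrt b$ and $|u-u'|\ge1/b$.

The fourth moments of the block contributions to $Z(u)$ add up to $O(s^{-2})$. By Lyapunov's central limit theorem, the finite-dimensional distributions of $Z$ converge to those of $\pi\sqrt\rho\,B$. Here $B$ is a standard two-sided Brownian motion with $B(0)=0$.

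By Eq. (10), increments of $\tilde X_L$ over distances below $1/b$ are $\prec b^{-1/2}$. On $|u|\le\sqrt b$ we may therefore replace $\tilde X_L$ by the linear interpolation of $Z$ on a mesh of step $1/b$. This interpolation satisfies Kolmogorov's criterion, by Eq. (26). It is thus tight, and its maximal modulus on $|u|\le r$ has fourth moment $O(r^2)$ for $1\le r\le\sqrt b$. We conclude that $X_L$ converges to

$$X(u)=\tfrac12\gamma''u^2+\pi\sqrt\rho\,B(u). \tag{27}$$

Next we exclude large $|u|$. By the bound on the maximum, the interpolation exceeds $cu^2/3$ in modulus somewhere in $r\le|u|\le2r$ with probability $O(r^{-6})$. The sum over dyadic $r$ between $K$ and $\sqrt b/2$ is $O(K^{-6})$. For $|u|\ge\sqrt b/2$, Eq. (10) gives $\tilde X_L(u)\prec\sqrt{|u|}$, which is negligible against $u^2$. Thus, up to probability $O(K^{-6})+o(1)$, we have $X_L(u)\ge cu^2/2$ for all $|u|>K$ in the window. Eq. (18) applies.

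It remains to show that $B$ is independent of $\mathcal N$. By Eq. (9), $\tilde S_L(E_0)/\sqrt L$ differs negligibly from $\sum_i\tilde S_{\Lambda_i}(E_0)/\sqrt L$. The fourth moments of these summands add up to $O(b^3/L)$. Lyapunov's theorem and Eq. (5) then force their total variance to tend to $\sigma^2$. By Eq. (6) and Hölder's inequality with exponents $3$ and $3/2$, the covariance of this sum with $Z(u)$ is at most

$$C\,\frac Lb\,\frac{b^2s^{-2/3}}{s\sqrt L}=C\,b\,L^{-1/18}\to0.$$

The multivariate Lyapunov theorem gives the independence. We have proved our second main result.

**Result 3.** *If $\gamma'=0$ and $\gamma''>0$, then*

$$\left(\frac{-\frac12\ln T_L(E_0)-\gamma L}{\sqrt L},\ \frac{-\ln\overline T_L+\frac12\ln T_L(E_0)}{L^{1/3}}\right)\Rightarrow(\sigma\mathcal N,\,M), \tag{28}$$

*where $M$ is independent of $\mathcal N$ and*

$${\rm Prob}(M>t)=\Big\langle\exp\Big[-\frac\rho\gamma\int\Big(t-\tfrac12\gamma''u^2-\pi\sqrt\rho\,B(u)\Big)_+du\Big]\Big\rangle. \tag{29}$$

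*The integral runs over the real line if $E_0$ is interior to $I$, and over a half-line otherwise.*

By Brownian scaling, $M$ has the law of $(\pi^4\rho^2/\gamma'')^{1/3}M_\theta$. Here $M_\theta$ is the minimum of $u^2/2+B(u)+h$ over a Poisson process of intensity

$$\theta=\frac{\pi^2\rho^2}{\gamma\gamma''}.$$

The shape of the distribution thus depends on a single dimensionless number. As $\theta\to\infty$, it tends to the law of the minimum of a Brownian motion with parabolic drift, studied by Chernoff and Groeneboom [17].

For the uniform distribution with large $W$, Results 2 and 3 cover *every* window. To see this we use the path expansion of Ref. [18]. It writes $\langle G(0,0;z)\rangle$ as a sum over closed paths of products of the integrals $W^{-1}\int(z+\epsilon)^{-n}d\epsilon$. Deforming the contour to a semicircle continues these integrals to $|z|<W/4$, with the bound $(\pi/2)(4/W)^n$. Paths of nonzero length then contribute $O(W^{-3})$. Since $\gamma'(E)={\rm Re}\langle G(0,0;E+i0)\rangle$, Cauchy's estimate gives

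$$\gamma''(E)=\frac4{W^2-4E^2}+O(W^{-4})>0\qquad\text{on }[-2,2].$$

The function $\gamma(E)$ is also even, so its minimum is at the point of $I$ closest to zero.

### C. The resonance that carries the current

In Eqs. (22), (23), (24) and (28), the minimum (18) is almost surely attained at a single point $(u_*,h_*)$. The second smallest value is strictly larger, and $h_*>0$. These properties hold because, for given $X$, the values $X(u)+h$ form a Poisson process whose intensity has no atoms and is finite on every half-line $(-\infty,t]$.

By Eq. (15), a single resonance therefore carries a fraction of $\overline T_L$ that tends to one in probability. Its energy $E_*$ and peak transmission $T_*$ satisfy

$$s(E_*-E_0)\Rightarrow u_*,\qquad-\frac{\ln T_*}s\Rightarrow2h_*. \tag{30}$$

The dominant resonance is thus far from transparent. Its peak transmission is exponentially small in $\sqrt L$ for a minimum of nonzero slope, and in $L^{1/3}$ for a quadratic minimum.

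The ratio $\int_IwT_L^2\,dE/\overline T_L$ is at most $T_*$ plus the fraction of $\overline T_L$ carried by other energies. Hence the Fano factor of an individual sample, $\int_IwT_L(1-T_L)\,dE/\overline T_L$, tends to one in probability.

## V. Conclusions

We have derived limit distributions for the logarithm of the energy-averaged transmission of the 1D Anderson model, without assuming weak disorder. The method reduces the problem to minimizing the sum of two asymptotically independent terms. One is the logarithm of the determinant of the sample, and the other is the asymmetry of a resonance.

The familiar Gaussian law holds for windows much narrower than the level spacing. For wider shrinking windows it gives way to the laws (21)–(23). For a fixed window with the minimum of $\gamma$ at an edge, a Rayleigh term appears at the same order as the Gaussian one. For a quadratic minimum, $\ln\overline T_L$ equals half of $\ln T_L(E_0)$ for the same sample, up to a term of order $L^{1/3}$ with the distribution (29). These laws involve the density of states and the slope or curvature of $\gamma$, in addition to the parameters of the fixed-energy law.

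The proofs concern coherent transport and independent site energies with a regular density. For fixed windows we assumed a unique nondegenerate minimum of $\gamma$. Multiple or degenerate minima, discrete disorder and correlated potentials are not treated here.
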